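\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newenvironment{repthm}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}
\title{The uniqueness of elementary embeddings on a ground}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
An inner model can be the target of more than one elementary embedding of the universe. Woodin showed that in a suitable forcing extension, two different normal ultrafilters have the same ultrapower. In his example, which is presented in \cite{Goldberg}, the two embeddings extend a single embedding of the ground model and differ only in where they send the generic filter. This paper asks whether every example has this form.

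Goldberg \cite{Goldberg}, confirming a conjecture of Woodin, proved that two elementary embeddings of the universe into the same inner model agree on the ordinals. Under global large cardinal hypotheses, he showed that they agree on a \textit{ground}, that is, on an inner model of ZFC of which the universe is a set forcing extension. He obtained this for arbitrary embeddings from a proper class of strongly compact cardinals, and for ultrapower embeddings from a proper class of strong cardinals.

Our main theorem removes the large cardinal hypothesis for all embeddings given by an ultrafilter or an extender, and it bounds the forcing. (Width is defined in Section \ref{sec:width}. The ultrapower by an ultrafilter on \(\lambda\) has width at most \(\lambda\).)
\begin{repthm}{thm:main}
Any two extender embeddings from the universe into the same inner model agree on a ground. If both have width at most \(\lambda\), the ground can be chosen so that \(V\) is its extension by a \(\lambda^+\)-cc forcing of cardinality at most \(2^\lambda\).
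\end{repthm}
Both bounds are attained in a model of Kaplan \cite{Kaplan}:
\begin{repthm}{thm:optimal}
Relative to a measurable cardinal, it is consistent that \(2^\kappa=\kappa^+\) and there are two normal ultrafilters on \(\kappa\) with the same ultrapower whose embeddings agree on no ground for a \(\kappa\)-cc forcing and on no ground for a forcing of cardinality at most \(\kappa\).
\end{repthm}

For embeddings that are not assumed to come from extenders, Theorem \ref{thm:equivalence} gives an exact criterion for agreement on a ground. The criterion can fail only if the singular cardinals hypothesis (SCH) fails badly and almost everywhere:
\begin{repthm}{thm:arbitrary}
Suppose two elementary embeddings from the universe into the same inner model agree on no ground, and let \(\kappa\) be their critical point. Then there is a closed unbounded class \(C\) of strong limit cardinals such that \(2^\lambda\geq\lambda^{+\kappa}\) for all \(\lambda\in C\) of cofinality less than \(\kappa\).
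\end{repthm}
In particular, Goldberg's proper class of strongly compact cardinals can be replaced by a single one, or by the SCH.

The Ground Axiom \cite{Reitz} states that \(V\) is its only ground. Goldberg raised the possibility, which he considered unlikely, that this axiom by itself implies the uniqueness of elementary embeddings. For extender embeddings it does:
\begin{repthm}{thm:ga}
Assume the Ground Axiom. Then there is at most one extender embedding from the universe into any given inner model. If the SCH holds at all sufficiently large cardinals, the same is true of arbitrary elementary embeddings.
\end{repthm}
We have not been able to dispense with cardinal arithmetic altogether in the second statement; see Question \ref{qst:open}. The first statement is enough for an application to the Ultrapower Axiom (UA). Benhamou--Goldberg \cite{BenhamouGoldberg} and Kaplan \cite{Kaplan} forced models of the Weak Ultrapower Axiom in which UA fails. Every such model is a nontrivial forcing extension:
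\begin{repthm}{thm:ua}
Assume the Ground Axiom. Then the Weak Ultrapower Axiom is equivalent to the Ultrapower Axiom.
\end{repthm}

In \cite{Goldberg}, the ground consists of sets definable from highly complete ultrafilters or extenders, and this is why large cardinals are needed there. We build the ground from the two embeddings themselves. The new observation is that every set belongs to a \textit{small} set \(S\) with \(j_0(S)=j_1(S)\). The embeddings agree on \(\HOD_S\), and the members of \(S\) that are sets of ordinals are generic over \(\HOD_S\) for a small Vop\v{e}nka algebra. We then assemble initial segments of these models into a ground. Vop\v{e}nka's theorem is already used for a similar purpose in \cite{Goldberg}, and the method of assembly comes from Usuba's proof that the grounds are downward directed \cite{Usuba}.

\section{Preliminaries}
We work in NBG with the Axiom of Choice. Extender embeddings are definable from sets, so the results about them are theorems of ZFC. Cardinalities and successor cardinals are computed in \(V\) unless we say otherwise.

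\subsection{The width of an embedding}\label{sec:width}
Suppose \(j:V\to M\) is an elementary embedding into an inner model and \(a\in M\). The least elementary substructure of \(M\) containing \(j[V]\cup\{a\}\) is
\[H^M(j[V]\cup\{a\})=\{j(f)(a): f\text{ is a function and }a\in j(\dom f)\}.\]
We call \(j\) an \textit{ultrapower embedding} if this is all of \(M\) for some \(a\). As in \cite{Goldberg}, \(\lambda_j(a)\) is the least cardinality of a set \(X\) with \(a\in j(X)\).
\begin{defn}
Let \(\lambda\) be an infinite cardinal. The embedding \(j\) has \textit{width at most \(\lambda\)} if \(\lambda_j(a)\leq\lambda\) for all \(a\in M\). It is an \textit{extender embedding} if this holds for some \(\lambda\).
\end{defn}
Equivalently, \(j\) has width at most \(\lambda\) if every element of \(M\) has the form \(j(f)(\xi)\) with \(\dom f=\lambda\) and \(\xi<j(\lambda)\). So the extender embeddings are exactly the ultrapowers of \(V\) by extenders, long or short, and they include the ultrapower embeddings.

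We use the following theorem throughout. For definable embeddings, and hence for extender embeddings, it is due to Woodin.
\begin{thm}[Goldberg \cite{Goldberg}]\label{thm:ordinals}
If \(j_0,j_1:V\to M\) are elementary embeddings, then \(j_0(\alpha)=j_1(\alpha)\) for every ordinal \(\alpha\).\qed
\end{thm}

\subsection{Grounds}
The \textit{mantle} is the intersection of all grounds \cite{FHR}. For a set \(S\), let \(\OD_S\) be the class of sets definable from ordinals and the single parameter \(S\). The elements of \(S\) are not allowed as parameters, so the hereditary part \(\HOD_S\) is an inner model of ZFC.

We need Vop\v{e}nka's theorem with the bounds given by its proof.
\begin{lma}[Vop\v{e}nka]\label{lma:vopenka}
Suppose \(\lambda\) is an infinite cardinal, \(|S|\leq\lambda\), and \(A\in S\) is a set of ordinals. Then there are a complete Boolean algebra \(\mathbb B\) of \(\HOD_S\) and a \(\HOD_S\)-generic ultrafilter \(G\subseteq\mathbb B\) such that \(A\in\HOD_S[G]\). The underlying set of \(\mathbb B\) is an ordinal less than \((2^\lambda)^+\), and every antichain of \(\mathbb B\) has cardinality at most \(\lambda\).
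\end{lma}
\begin{proof}
Let \(f\) be an \(\OD_S\) bijection from an ordinal onto \(P(S)\cap\OD_S\). This ordinal is less than \((2^\lambda)^+\). Pulling back inclusion along \(f\) makes it a Boolean algebra \(\mathbb B\in\HOD_S\). An antichain of \(\mathbb B\) corresponds to a disjoint family of nonempty subsets of \(S\), so it has cardinality at most \(\lambda\).

If \(D\subseteq\mathbb B\) belongs to \(\HOD_S\), then \(\bigcup f[D]\in\OD_S\). It follows that \(\mathbb B\) is complete in \(\HOD_S\), and that \(\bigcup f[D]=S\) when \(D\) is dense. Hence \(G=\{b:A\in f(b)\}\) is \(\HOD_S\)-generic. Finally, fix an ordinal \(\gamma\) with \(A\subseteq\gamma\) and let \(b_\xi=f^{-1}(\{Y\in S:\xi\in Y\})\). The sequence \(\langle b_\xi:\xi<\gamma\rangle\) belongs to \(\HOD_S\), and \(A=\{\xi<\gamma:b_\xi\in G\}\).
\end{proof}

The next lemma is a local form of the uniqueness theorem for grounds due to Hamkins and Laver \cite{Laver}. We include their argument.
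\begin{lma}[Hamkins, Laver]\label{lma:laver}
Suppose \(\delta\) is an uncountable regular cardinal and \(\gamma\) is an ordinal. For \(e=0,1\), suppose \(N_e\) is an inner model of ZFC, \(G_e\) is \(N_e\)-generic for a forcing of \(N_e\)-cardinality less than \(\delta\), and \(P(\gamma)\subseteq N_e[G_e]\). If \(N_0\) and \(N_1\) have the same bounded subsets of \(\delta^+\), then they have the same subsets of \(\gamma\).
\end{lma}
\begin{proof}
Call a subset of \(\gamma\) \textit{small} if its ordertype is less than \(\delta\). Extensions by forcing of size less than \(\delta\) have the \(\delta\)-cover and \(\delta\)-approximation properties \cite{Hamkins}. Since \(P(\gamma)\subseteq N_e[G_e]\), this gives:
\begin{itemize}
\item Every small set is contained in a small set in \(N_e\).
\item If \(A\subseteq\gamma\) and \(A\cap c\in N_e\) for all small \(c\in N_e\), then \(A\in N_e\).
\end{itemize}
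Let \(a\) be small. Choose a \(\subseteq\)-increasing sequence \(\langle a_\xi:\xi<\delta\rangle\) of small supersets of \(a\), with \(a_\xi\in N_0\) for even \(\xi\) and \(a_\xi\in N_1\) for odd \(\xi\). Let \(b\) be its union. If \(c\in N_e\) is small, then \(b\cap c=a_\xi\cap c\) for all sufficiently large \(\xi\), so \(b\cap c\in N_e\). Thus \(b\in N_0\cap N_1\). As \(b\) has ordertype less than \(\delta^+\), the two models have the same subsets of \(b\). In particular, \(a\in N_0\) if and only if \(a\in N_1\).

So the two models have the same small sets. By the approximation property, they have the same subsets of \(\gamma\).
\end{proof}

\section{The uniqueness of embeddings on a ground}
In this section, \(j_0,j_1:V\to M\) are elementary embeddings into the same inner model and \(\lambda\) is an infinite cardinal.

\subsection{Invariant sets}
\begin{defn}
A set \(S\) is \textit{invariant} if \(j_0(S)=j_1(S)\). The pair \((j_0,j_1)\) is \textit{\(\lambda\)-bounded} if for every set \(x\),
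\[\lambda_{j_0}(j_1(x))\leq\lambda\quad\text{and}\quad\lambda_{j_1}(j_0(x))\leq\lambda.\]
The pair is \textit{bounded} if it is \(\lambda\)-bounded for some \(\lambda\).
\end{defn}

\begin{lma}\label{lma:od}
If \(S\) is invariant, then so is every set in \(\OD_S\).
\end{lma}
\begin{proof}
Suppose \(x\) is defined in \(V_\alpha\) from \(S\) and an ordinal \(\beta\) by a formula \(\varphi\). Then \(j_e(x)\) is defined in \(M\cap V_{j_e(\alpha)}\) from \(j_e(S)\) and \(j_e(\beta)\) by \(\varphi\). By Theorem \ref{thm:ordinals}, none of these data depend on \(e\).
\end{proof}

\begin{lma}\label{lma:invariant}
If \((j_0,j_1)\) is \(\lambda\)-bounded, then every set belongs to an invariant set of cardinality at most \(\lambda\).
\end{lma}
\begin{proof}
We first show that if \(|S|\leq\lambda\), there is a set \(S'\) with \(|S'|\leq\lambda\) such that
\[j_1(S)\subseteq j_0(S')\quad\text{and}\quad j_0(S)\subseteq j_1(S').\]
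Choose \(X\) with \(|X|\leq\lambda\), \(j_1(S)\in j_0(X)\) and \(j_0(S)\in j_1(X)\). Let \(Y=\{T\in X:|T|\leq\lambda\}\). In \(M\), both \(j_0(S)\) and \(j_1(S)\) have cardinality at most \(j_0(\lambda)=j_1(\lambda)\). Therefore \(j_1(S)\in j_0(Y)\) and \(j_0(S)\in j_1(Y)\), and \(S'=\bigcup Y\) is as required.

Given a set \(x\), let \(S_0=\{x\}\), and let \(S_{n+1}\) be obtained from \(S_n\) in this way. Then \(S=\bigcup_{n<\omega}S_n\) contains \(x\) and has cardinality at most \(\lambda\). Since both embeddings fix \(\omega\),
\[j_1(S)=\bigcup_{n<\omega}j_1(S_n)\subseteq\bigcup_{n<\omega}j_0(S_{n+1})\subseteq j_0(S).\]
The reverse inclusion is symmetric.
\end{proof}

\subsection{Assembling a ground}
The following theorem does not involve embeddings. Its hypothesis is that every set of ordinals can be narrowed down to \(\lambda\) possibilities by a parameter from \(\mathcal S\).
\begin{thm}\label{thm:assembly}
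Suppose \(\mathcal S\) is a class of sets of cardinality at most \(\lambda\), and every set of ordinals belongs to some member of \(\mathcal S\). Then there is a ground
\[W\subseteq\bigcup_{S\in\mathcal S}\HOD_S\]
such that \(V\) is an extension of \(W\) by a \(\lambda^+\)-cc forcing of cardinality at most \(2^\lambda\).
\end{thm}
\begin{proof}
Let \(\delta=(2^\lambda)^+\). A \textit{type} is a triple \(t=(\mathbb B,G,R)\), where \(\mathbb B\) is a \(\lambda^+\)-cc Boolean algebra on an ordinal less than \(\delta\), \(G\subseteq\mathbb B\), and \(R\subseteq P(\delta^+)\). The types form a set. Say \(S\in\mathcal S\) \textit{realizes \(t\) up to \(\gamma\)} if:
\begin{itemize}
\item \(\mathbb B\) is a complete Boolean algebra of \(\HOD_S\), and \(G\) is a \(\HOD_S\)-generic ultrafilter on it.
\item \(P(\gamma)\subseteq\HOD_S[G]\).
\item \(R\) is the family of bounded subsets of \(\delta^+\) that lie in \(\HOD_S\).
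\end{itemize}
For each ordinal \(\gamma\), some type is realized up to \(\gamma\). Indeed, take a set of ordinals \(A\) with \(P(\gamma)\subseteq L[A]\), take \(S\in\mathcal S\) with \(A\in S\), and apply Lemma \ref{lma:vopenka}. A type realized up to \(\gamma\) is also realized up to every smaller ordinal. By Replacement, a single type \(t=(\mathbb B,G,R)\) is therefore realized up to every ordinal. Fix such a \(t\).

For each infinite ordinal \(\alpha\), let
\[W_\alpha=\HOD_S\cap V_\alpha,\quad\text{where \(S\) realizes \(t\) up to \(|V_\alpha|^+\).}\]
This does not depend on \(S\). To see this, suppose \(S'\) also realizes \(t\) up to \(|V_\alpha|^+\). Since \(\HOD_S\) satisfies the Axiom of Choice, each \(x\in\HOD_S\cap V_\alpha\) is coded by a subset of \(|V_\alpha|^+\) that lies in \(\HOD_S\). By Lemma \ref{lma:laver}, the code lies in \(\HOD_{S'}\), and hence so does \(x\).

It follows that \(W_\alpha=W_\beta\cap V_\alpha\) for \(\alpha<\beta\). Let \(W=\bigcup_\alpha W_\alpha\). Every rank initial segment of \(W\) is a rank initial segment of some \(\HOD_S\) with \(S\in\mathcal S\). Thus \(W\) is transitive, contains the ordinals, and is closed under the G\"odel operations. Moreover, \(W\) contains each \(W_\alpha\) as an element, together with a wellorder of it. So \(W\) is an inner model of ZFC \cite[Theorem 13.9]{Jech}.

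The algebra \(\mathbb B\) belongs to \(W\), and it has the same subsets in \(W\) as in \(\HOD_S\) whenever \(S\) realizes \(t\) far enough. So \(\mathbb B\) is complete in \(W\) and \(G\) is \(W\)-generic.

It remains to show that \(W[G]\) contains every set of ordinals. Suppose \(A\subseteq\gamma\). Fix an ordinal \(\alpha>\gamma\) such that all functions from \(\gamma\) to \(\mathbb B\) belong to \(V_\alpha\), and let \(S\) realize \(t\) up to \(|V_\alpha|^+\). Since \(A\in\HOD_S[G]\), there is a function \(b:\gamma\to\mathbb B\) in \(\HOD_S\) with \(A=\{\xi:b(\xi)\in G\}\). Then \(b\in W_\alpha\), so \(A\in W[G]\). By the Axiom of Choice, \(V=W[G]\).
\end{proof}

\subsection{Extender embeddings}
\begin{thm}\label{thm:bounded}
If \((j_0,j_1)\) is \(\lambda\)-bounded, then \(j_0\) and \(j_1\) agree on a ground \(W\) such that \(V\) is an extension of \(W\) by a \(\lambda^+\)-cc forcing of cardinality at most \(2^\lambda\).
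\end{thm}
\begin{proof}
Let \(\mathcal S\) be the class of invariant sets of cardinality at most \(\lambda\). By Lemma \ref{lma:invariant}, Theorem \ref{thm:assembly} applies to \(\mathcal S\). By Lemma \ref{lma:od}, every element of the resulting ground is invariant.
\end{proof}

\begin{thm}\label{thm:main}
Any two extender embeddings from the universe into the same inner model agree on a ground. If both have width at most \(\lambda\), the ground can be chosen so that \(V\) is its extension by a \(\lambda^+\)-cc forcing of cardinality at most \(2^\lambda\).
\end{thm}
\begin{proof}
Two embeddings of width at most \(\lambda\) form a \(\lambda\)-bounded pair.
\end{proof}

In particular, the restriction of an extender embedding to the mantle is determined by its target model. The theorem also shows that the mechanism of Woodin's example, in which an automorphism is applied to the image of the generic filter, is the only one available.
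\begin{cor}
Suppose \(j_0,j_1:V\to M\) are extender embeddings. Then \(V=W[G]\), with \(G\) generic for a complete Boolean algebra \(\mathbb B\) of \(W\), in such a way that \(j_0\) and \(j_1\) extend the same elementary embedding \(j:W\to N\), and \(j_1(G)=\pi[j_0(G)]\) for some automorphism \(\pi\in N\) of \(j(\mathbb B)\).
\end{cor}
\begin{proof}
Take \(W\) from Theorem \ref{thm:main}, let \(j\) be the common restriction, and let \(N=\bigcup_\alpha j(W\cap V_\alpha)\). By elementarity, \(j_0(G)\) and \(j_1(G)\) are \(N\)-generic for \(j(\mathbb B)\), and \(N[j_0(G)]=M=N[j_1(G)]\). By a theorem of Vop\v{e}nka and H\'ajek (see \cite{Grigorieff}), if two generic ultrafilters on a complete Boolean algebra generate the same extension, then an automorphism in the ground model carries one to the other.
\end{proof}

\subsection{Arbitrary embeddings}
Boundedness is necessary as well as sufficient for agreement on a ground.
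\begin{thm}\label{thm:equivalence}
For any elementary embeddings \(j_0,j_1:V\to M\), the following are equivalent:
\begin{enumerate}
\item[(1)] \(j_0\) and \(j_1\) agree on a ground.
\item[(2)] There are ultrapower embeddings \(i_0,i_1:V\to N\) and an elementary embedding \(k:N\to M\) with \(j_0=k\circ i_0\) and \(j_1=k\circ i_1\).
\item[(3)] The pair \((j_0,j_1)\) is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
Assume the embeddings agree on \(W\), where \(V=W[G]\). For \(e=0,1\), let
\[H_e=H^M(j_e[V]\cup\{j_{1-e}(G)\}).\]
Every set \(x\) has the form \(\tau_G\) for a name \(\tau\in W\), and then
\[j_{1-e}(x)=j_e(\tau)_{j_{1-e}(G)}\in H_e.\]
Thus each \(H_e\) contains \(j_0[V]\cup j_1[V]\), and by minimality \(H_0=H_1\). Let \(k:N\to H_0\) invert the transitive collapse, and let \(i_e=k^{-1}\circ j_e\). Then \(i_e\) is an ultrapower embedding, generated by the point \(i_{1-e}(G)\). So (1) implies (2).

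Assume (2), and choose \(\lambda\) so that \(i_0\) and \(i_1\) have width at most \(\lambda\). For any \(x\), there is a set \(X\) with \(|X|\leq\lambda\) and \(i_{1-e}(x)\in i_e(X)\). Applying \(k\) gives \(j_{1-e}(x)\in j_e(X)\). So (2) implies (3).

Finally, (3) implies (1) by Theorem \ref{thm:bounded}.
\end{proof}

The next proof adapts Goldberg's argument that, under the SCH, an embedding into a countably closed inner model is an extender embedding \cite{Goldberg}. Two embeddings as in the statement are distinct and agree on the ordinals, so they are nontrivial and have the same critical point.
\begin{thm}\label{thm:arbitrary}
Suppose two elementary embeddings from the universe into the same inner model agree on no ground, and let \(\kappa\) be their critical point. Then there is a closed unbounded class \(C\) of strong limit cardinals such that \(2^\lambda\geq\lambda^{+\kappa}\) for all \(\lambda\in C\) of cofinality less than \(\kappa\).
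\end{thm}
\begin{proof}
Let \(j_0,j_1:V\to M\) be the embeddings, and let \(j\) be their common restriction to the ordinals. By Theorem \ref{thm:bounded}, the pair is not bounded. By symmetry, we may assume that the function
\[d(x)=\lambda_{j_0}(j_1(x))\]
is unbounded. Let \(C\) be the class of cardinals \(\lambda>\kappa\) such that \(|V_\lambda|=\lambda\), \(j[\lambda]\subseteq\lambda\), and for every \(\eta<\lambda\) there is some \(x\in V_\lambda\) with \(d(x)>\eta\). This is a closed unbounded class of strong limit cardinals.

Fix \(\lambda\in C\) with \(\cf(\lambda)<\kappa\). Then \(j(\lambda)=\sup j[\lambda]=\lambda\). For \(\alpha<\kappa\), we have \(j(\lambda^{+\alpha})=(\lambda^{+\alpha})^M\leq\lambda^{+\alpha}\). So \(j\) fixes every cardinal in the interval \([\lambda,\lambda^{+\kappa})\), and it suffices to find a cardinal in \([\lambda,2^\lambda]\) that \(j\) moves.

Let \(f:\lambda\to V_\lambda\) be a bijection and let \(\mu=d(f)\). The set \(X\) of all functions from \(\lambda\) to \(V_\lambda\) is ordinal definable, so \(j_1(f)\in j_1(X)=j_0(X)\). Hence \(\mu\leq|X|=2^\lambda\).

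Fix a sequence \(\vec g=\langle g_\eta:\eta<\mu\rangle\) of elements of \(X\) and an ordinal \(\zeta<j(\mu)\) with \(j_1(f)=j_0(\vec g)_\zeta\). For each \(\xi<\lambda\),
\[j_1(f(\xi))=j_1(f)(j_0(\xi))\in j_0(\{g_\eta(\xi):\eta<\mu\}).\]
Thus \(d(x)\leq\mu\) for all \(x\in V_\lambda\), which gives \(\mu\geq\lambda\).

If \(\zeta<j(\nu)\) for some \(\nu<\mu\), then \(j_1(f)\in j_0(\{g_\eta:\eta<\nu\})\), contrary to the definition of \(\mu\). Therefore \(\mu\leq\sup j[\mu]\leq\zeta<j(\mu)\), as desired.
\end{proof}

\begin{cor}\label{cor:sch}
Suppose every closed unbounded class contains a cardinal \(\lambda\) of countable cofinality with \(2^\lambda<\lambda^{+\omega_1}\). Then any two elementary embeddings from the universe into the same inner model agree on a ground.\qed
\end{cor}
This hypothesis holds if the SCH holds at all sufficiently large cardinals. By Solovay's theorem \cite{Solovay}, it therefore holds if there is a strongly compact cardinal.

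\section{The size of the forcing}
We now show that neither bound in Theorem \ref{thm:main} can be lowered to \(\lambda\).
\begin{thm}\label{thm:optimal}
Relative to a measurable cardinal, it is consistent that \(2^\kappa=\kappa^+\) and there are two normal ultrafilters on \(\kappa\) with the same ultrapower whose embeddings agree on no ground for a \(\kappa\)-cc forcing and on no ground for a forcing of cardinality at most \(\kappa\).
\end{thm}

\subsection{Kaplan's model}
Let \(K=L[U]\), where \(U\) is a normal ultrafilter on \(\kappa\) in \(K\). This model satisfies the GCH and the Ground Axiom \cite{Reitz}. Working in \(K\), let \(I\) be the set of inaccessible cardinals below \(\kappa\). Call \(B\subseteq I\) \textit{thin} if \(B\cap\gamma\) is nonstationary in \(\gamma\) for every inaccessible \(\gamma\leq\kappa\). Thin sets are always understood to belong to \(K\).

Force over \(K\) with the functions from thin sets into \(2\), ordered by extension. For the rest of this section, \(V\) is the resulting extension and \(h:I\to2\) is the generic function. The union of two thin sets is thin, so by density, \(h\restriction B\in K\) for every thin \(B\).

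We quote two facts about this forcing. They rest on the fusion technique of Friedman and Magidor \cite{FriedmanMagidor}.
\begin{thm}[Kaplan {\cite[Sections 1 and 2]{Kaplan}}]\label{thm:kaplan}
The following hold in \(V\).
\begin{enumerate}
\item[(1)] For \(e=0,1\), the family \(U\cup\{h^{-1}[\{e\}]\}\) generates a normal ultrafilter on \(\kappa\) whose ultrapower embedding \(j_e\) extends \(j_U^K\). The two ultrafilters have the same ultrapower.
\item[(2)] For every \(f:\kappa\to\Ord\), there are a club \(C\subseteq\kappa\) and a function \(F\), both in \(K\), such that for all \(\beta\in C\), \(f(\beta)\in F(\beta)\) and \(|F(\beta)|^K<\min(I\setminus(\beta+1))\).\qed
\end{enumerate}
\end{thm}
Note that \(j_e(h)(\kappa)=e\). Also \(2^\kappa\leq|j_0(\kappa)|=|j_U^K(\kappa)|\leq\kappa^+\).

\begin{lma}\label{lma:capture}
If \(f:\kappa\to I\) and \(f(\beta)>\beta\) for all \(\beta\), then there are a club \(C\subseteq\kappa\) and a thin set \(B\) with \(f[C]\subseteq B\).
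\end{lma}
\begin{proof}
Take \(C\) and \(F\) from Theorem \ref{thm:kaplan}(2), and work in \(K\). We may assume \(F(\beta)\subseteq I\setminus(\beta+1)\). Shrinking \(C\), we may also assume \(F(\beta)\subseteq\beta'\) whenever \(\beta<\beta'\) belong to \(C\). Let \(B=\bigcup_{\beta\in C}F(\beta)\), so that \(B\cap C=\emptyset\).

Suppose \(\gamma\leq\kappa\) is inaccessible. If \(C\cap\gamma\) is unbounded in \(\gamma\), it witnesses that \(B\cap\gamma\) is nonstationary. If \(C\cap\gamma\) is empty, so is \(B\cap\gamma\). Otherwise, let \(\beta=\max(C\cap\gamma)\). Then \(B\cap\gamma\subseteq\beta\cup F(\beta)\) and \(|F(\beta)|<\gamma\), so \(B\cap\gamma\) is bounded in \(\gamma\). Hence \(B\) is thin.
\end{proof}

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Suppose \(j_0\) and \(j_1\) agree on a ground \(W\). By Usuba's theorem \cite{Usuba}, some ground of \(V\) is contained in \(K\cap W\). It is a ground of \(K\) by the intermediate model theorem \cite[Lemma 15.43]{Jech}, so it is equal to \(K\). Thus \(K\subseteq W\), and in particular \(h\restriction B\in W\) for all thin \(B\).

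The embeddings agree on \(W\) and on \(V_\kappa\), but \(j_0(h)\neq j_1(h)\). Therefore:
\begin{equation}\label{eq:undefinable}
\text{For no \(\beta<\kappa\) is \(h\) definable from \(h\restriction\beta\) and parameters in \(W\).}
\end{equation}

Suppose first that \(V=W[G]\), where \(G\) is generic for a forcing of cardinality at most \(\kappa\). Fix a name \(\dot h\) for \(h\). For \(q\in G\), let \(Z_q\) be the set of \(\alpha\in I\) such that \(q\) decides \(\dot h(\alpha)\). Then \(h\restriction Z_q\in W\), so by \eqref{eq:undefinable}, \(I\setminus Z_q\) is unbounded in \(\kappa\).

Let \(\langle q_\beta:\beta<\kappa\rangle\) list \(G\), with each condition appearing stationarily often. Choose \(f(\beta)\in I\setminus Z_{q_\beta}\) above \(\beta\), and let \(B\) and \(C\) be given by Lemma \ref{lma:capture}. Since \(h\restriction B\in W\), some \(q\in G\) decides all of \(\dot h\restriction B\). But \(q=q_\beta\) for some \(\beta\in C\), and then \(f(\beta)\in B\setminus Z_q\). This is a contradiction.

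Suppose next that \(V=W[G]\), where \(G\) is generic for a complete Boolean algebra \(\mathbb B\) that is \(\kappa\)-cc in \(W\). Fix a name \(\dot h\) for \(h\). Working below a condition in \(G\), we may assume it is forced that \(\dot h:I\to2\) and that \(\dot h\restriction B\) belongs to \(W\) for every thin \(B\). In \(W\), let \(a_\alpha=\bv{\dot h(\alpha)=1}\), and let \(\mathbb B_\beta\) be the complete subalgebra generated by \(\{a_\alpha:\alpha\in I\cap\beta\}\).

By recursion on the generation of \(\mathbb B_\beta\), the filter \(G\cap\mathbb B_\beta\) is definable from \(h\restriction\beta\) and parameters in \(W\). So by \eqref{eq:undefinable}, no \(\mathbb B_\beta\) with \(\beta<\kappa\) contains all of the \(a_\alpha\). Choose \(f(\beta)\in I\) with \(a_{f(\beta)}\notin\mathbb B_{\beta+1}\). Necessarily \(f(\beta)>\beta\). Let \(B\) and \(C\) be given by Lemma \ref{lma:capture}.

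Let \(Y\) be the set of functions \(p:B\to2\) in \(W\) with \(\bv{\dot h\restriction B=p}\neq0\). These Boolean values form a maximal antichain, so \(|Y|<\kappa\). Fix \(\beta\in C\) large enough that distinct elements of \(Y\) differ below \(\beta\). For \(p\in Y\),
\[\bv{\dot h\restriction B=p}=\bv{\dot h\restriction(B\cap\beta)=p\restriction\beta}\in\mathbb B_\beta.\]
Since \(f(\beta)\in B\), the element \(a_{f(\beta)}\) is the join of these values over those \(p\in Y\) with \(p(f(\beta))=1\). Hence \(a_{f(\beta)}\in\mathbb B_\beta\), which is again a contradiction.
\end{proof}

\section{Ground axioms and ultrapower axioms}
\subsection{The Ground Axiom}
\begin{thm}\label{thm:ga}
Assume the Ground Axiom. Then there is at most one extender embedding from the universe into any given inner model. If the SCH holds at all sufficiently large cardinals, the same is true of arbitrary elementary embeddings.
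\end{thm}
\begin{proof}
The only ground is \(V\), so this follows from Theorem \ref{thm:main} and Corollary \ref{cor:sch}.
\end{proof}
Of course, the weaker hypothesis of Corollary \ref{cor:sch} suffices for the second statement.

Usuba proved that the mantle is a ground if and only if there are only set many grounds \cite{Usuba}, and that this is the case if there is an extendible cardinal \cite{UsubaExtendible}. Goldberg \cite{Goldberg} showed that elementary embeddings with critical point above an extendible cardinal are determined by their targets. For extender embeddings, eventual uniqueness follows from the conclusion of Usuba's theorem alone:
\begin{thm}
Suppose \(V\) is an extension of the mantle by a forcing of cardinality at most \(\delta\). Then there is at most one extender embedding with critical point above \(\delta\) from the universe into any given inner model. Under the hypothesis of Corollary \ref{cor:sch}, the same is true of arbitrary elementary embeddings.
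\end{thm}
\begin{proof}
We may assume that the forcing is a partial order on an ordinal less than \(\delta^+\). Two embeddings \(j_0,j_1\) as in the statement then fix the generic filter \(G\). They agree on a ground, and hence on the mantle. So for every name \(\tau\) in the mantle,
\[j_0(\tau_G)=j_0(\tau)_G=j_1(\tau)_G=j_1(\tau_G).\qedhere\]
\end{proof}
Consequently, if the uniqueness of extender embeddings fails above every cardinal, then there is a proper class of grounds.

\subsection{The Weak Ultrapower Axiom}
The \textit{Weak Ultrapower Axiom} \cite{Goldberg} states that for any ultrapower embeddings \(j_0:V\to M_0\) and \(j_1:V\to M_1\), there are an inner model \(N\) and embeddings \(k_e:M_e\to N\), each given by an ultrafilter in \(M_e\). The \textit{Ultrapower Axiom} requires in addition that \(k_0\circ j_0=k_1\circ j_1\).
\begin{thm}\label{thm:ua}
Assume the Ground Axiom. Then the Weak Ultrapower Axiom is equivalent to the Ultrapower Axiom.
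\end{thm}
\begin{proof}
The compositions \(k_0\circ j_0\) and \(k_1\circ j_1\) are ultrapower embeddings into the same model, so they are equal by Theorem \ref{thm:ga}.
\end{proof}

The following question remains open.
\begin{qst}\label{qst:open}
Does NBG with the Axiom of Choice prove that any two elementary embeddings from the universe into the same inner model agree on a ground?
\end{qst}
By Theorem \ref{thm:equivalence}, a counterexample cannot factor through a pair of ultrapowers with a common target. By Theorem \ref{thm:arbitrary}, it can exist only in a universe where the SCH fails at every point of countable cofinality in a closed unbounded class.

\begin{thebibliography}{99}
\bibitem{BenhamouGoldberg} T.~Benhamou and G.~Goldberg. Applications of the Magidor iteration to ultrafilter theory. Preprint, 2024.
\bibitem{FriedmanMagidor} S.-D.~Friedman and M.~Magidor. The number of normal measures. \textit{J. Symbolic Logic} 74 (2009), 1069--1080.
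\bibitem{FHR} G.~Fuchs, J.~D.~Hamkins, and J.~Reitz. Set-theoretic geology. \textit{Ann. Pure Appl. Logic} 166 (2015), 464--501.
\bibitem{Goldberg} G.~Goldberg. The uniqueness of elementary embeddings. \textit{J. Symbolic Logic}, 2024. arXiv:2103.13961.
\bibitem{Grigorieff} S.~Grigorieff. Intermediate submodels and generic extensions in set theory. \textit{Ann. of Math.} 101 (1975), 447--490.
\bibitem{Hamkins} J.~D.~Hamkins. Extensions with the approximation and cover properties have no new large cardinals. \textit{Fund. Math.} 180 (2003), 257--277.
\bibitem{Jech} T.~Jech. \textit{Set Theory}. Third edition, Springer, 2003.
\bibitem{Kaplan} E.~Kaplan. The number of normal measures, revisited. arXiv:2507.20466, 2025.
\bibitem{Laver} R.~Laver. Certain very large cardinals are not created in small forcing extensions. \textit{Ann. Pure Appl. Logic} 149 (2007), 1--6.
\bibitem{Reitz} J.~Reitz. The Ground Axiom. \textit{J. Symbolic Logic} 72 (2007), 1299--1317.
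\bibitem{Solovay} R.~M.~Solovay. Strongly compact cardinals and the GCH. In \textit{Proceedings of the Tarski Symposium}, Amer. Math. Soc., 1974, 365--372.
\bibitem{Usuba} T.~Usuba. The downward directed grounds hypothesis and very large cardinals. \textit{J. Math. Log.} 17 (2017), 1750009.
\bibitem{UsubaExtendible} T.~Usuba. Extendible cardinals and the mantle. \textit{Arch. Math. Logic} 58 (2019), 71--75.
\end{thebibliography}
\end{document}
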